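\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the Green tensor estimates for the\\ nonstationary Stokes system in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\begin{abstract}
We give a short, self-contained proof of the pointwise estimates of Kang, Lai, Lai and Tsai for the unrestricted Green tensor of the nonstationary Stokes system in $\R^n_+$. It covers all derivatives and all $n\ge2$, and it removes their logarithmic factor for $n=2$. Since Ukai's transformation is unitary, the difference between the Oseen tensor and the Green tensor can be written symmetrically in terms of one scalar Gaussian. Two exponential integrals and a shift of contour then give the estimates. The symmetry of the Green tensor, its boundary vanishing, and a sharper bound for the pressure tensor follow as well.
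\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Kang, Lai, Lai and Tsai \cite{KLLT}. Throughout, $n\ge2$, points of $\R^n$ are written $x=(x',x_n)$, the reflection of $x$ is $x^*=(x',-x_n)$, and $\R^n_+=\{x_n>0\}$.

\subsection{Background}

We are concerned with the problem
\begin{equation}\label{stokes}
u_t-\Delta u+\nabla\pi=f,\quad \div u=0\quad\text{in }\R^n_+\times(0,\infty),
\qquad u|_{x_n=0}=0,\quad u|_{t=0}=u_0 .
\end{equation}
Functions on $\R^n_+$ will always be extended by zero to $\R^n$. Thus $H^1_0(\R^n_+)$ consists of the elements of $H^1(\R^n)$ that vanish for $x_n<0$. Likewise the space $L^2_\sigma(\R^n_+)$ of solenoidal fields ($\div u=0$, $u_n|_{x_n=0}=0$) consists of the divergence-free fields in $L^2(\R^n)$ that vanish for $x_n<0$. The \emph{Helmholtz projection} $\bP$ is the orthogonal projection onto $L^2_\sigma(\R^n_+)$. The \emph{Stokes operator} $\bA=-\bP\Delta$ is the self-adjoint operator in $L^2_\sigma(\R^n_+)$ given by the form $\int|\nabla u|^2$ on $H^1_0\cap L^2_\sigma$. Problem \eqref{stokes} is solved by
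\[
u(t)=e^{-t\bA}\bP u_0+\int_0^te^{-(t-s)\bA}\bP f(s)\,ds .
\]
As in \cite[\S1.1]{KLLT}, the (unrestricted) \emph{Green tensor} $G_{ij}(x,y,t)$ is the integral kernel of $e^{-t\bA}\bP$. Its counterpart in $\R^n$ is the \emph{Oseen tensor} $S_{ij}(x-y,t)$, the kernel of $e^{t\Delta}\bP_{\R^n}$.

For solenoidal data one may drop $\bP$ and use a simpler, \emph{restricted} tensor, whose formula and pointwise bounds are due to Solonnikov; see \cite{Sol1}. Kernels arising from $e^{-t\bA}\bP\div$ were estimated by Solonnikov \cite{Sol2} and Crispo--Maremonti \cite{CM}. Ukai \cite{Ukai} reduced \eqref{stokes} with $f=0$ to the heat equation by means of Riesz transforms. Extensions and variants of his formula are found in Cannone--Planchon--Schonbek \cite{CPS}, Danchin--Zhang \cite{DZ}, Hirata \cite{Hir}, and, for the planar vorticity, Dalibard--Gallay \cite[Appendix A]{DG}. Maekawa--Miura \cite{MM} showed that solenoidal fields are parametrized isomorphically by $n-1$ scalar functions, even above a Lipschitz graph.

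Pointwise estimates for all derivatives of $G_{ij}$ were first obtained in \cite[Theorem 1.5]{KLLT}, and are applied to several fluid models in \cite{KLLT,KLLT2}. The proof takes up Sections 2--5, 7 and 8 of \cite{KLLT}. It starts from a space-time convolution of the Oseen and Golovkin tensors, rewrites it to exhibit cancellations, and estimates the resulting potentials region by region. It then bounds the pressure tensor in order to prove that $G_{ij}$ is symmetric, and uses the symmetry to improve the first bounds. We know of no other proof.

\subsection{Results}

Define the boundary correction $B_{ij}$ and the reflected parabolic distance $R$ by
\begin{equation}\label{B.def}
G_{ij}(x,y,t)=S_{ij}(x-y,t)-B_{ij}(x,y,t),\qquad R=|x-y^*|+\sqrt t .
\end{equation}
In all statements below, $n\ge2$, $x,y\in\R^n_+$, $t>0$, $1\le i,j\le n$, and $l,k,q,m\in\N_0$. Our basic estimate does not distinguish between the components.

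\begin{prop}[First estimates]\label{first}
The function $B_{ij}$ is smooth, and
\begin{equation}\label{first.est}
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mB_{ij}(x,y,t)|
\lesssim\frac1{t^m\,R^{\,n+l}\,(x_n+\sqrt t)^{k}\,(y_n+\sqrt t)^{q}} .
\end{equation}
\end{prop}

The next property, which is \cite[Proposition 1.4]{KLLT}, will be read off from a formula.

\begin{prop}[Symmetry]\label{sym}
We have $B_{ij}(x,y,t)=B_{ji}(y,x,t)$ and $G_{ij}(x,y,t)=G_{ji}(y,x,t)$.
\end{prop}

Combined with the divergence-free condition, these give the main theorem.

\begin{thm}[Main estimates]\label{main}
With $k_i=(k-\delta_{in})_+$ and $q_j=(q-\delta_{jn})_+$,
\begin{equation}\label{main.est}
\begin{split}
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mG_{ij}(x,y,t)|
&\lesssim\frac1{(|x-y|^2+t)^{\frac{l+k+q+n}2+m}}\\
&\quad+\frac1{t^m(|x^*-y|^2+t)^{\frac{l+k-k_i+q-q_j+n}2}(x_n^2+t)^{\frac{k_i}2}(y_n^2+t)^{\frac{q_j}2}} .
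\end{split}
\end{equation}
\end{thm}

\emph{Comments on Theorem \ref{main}:}
\begin{enumerate}
\item In \cite[Theorem 1.5]{KLLT} the last numerator is $\mathrm{LN}^{mn}_{ijkq}+\mathrm{LN}^{mn}_{jiqk}$. This quantity is always at least $2$. It equals $2$ for $n\ge3$, and in general grows logarithmically for $n=2$. Hence \eqref{main.est} contains that theorem in every case, and improves it in the half plane.
\item The proof uses no earlier estimate or solution formula for the Stokes system. The bound for the Oseen tensor is proved along the way.
\end{enumerate}

We record two by-products. Neither is needed for Theorem \ref{main}.

\begin{cor}[Boundary vanishing]\label{vanish}
We have
\begin{equation}\label{vanish.est}
|\pd_{x',y'}^l\pd_{y_n}^q\pd_t^mG_{ij}(x,y,t)|
\lesssim\frac{x_n/R}{(|x-y|+\sqrt t)^{n+l+q+2m}}
+\frac{x_n/(x_n+\sqrt t)}{t^mR^{\,n+l+q-q_j}(y_n+\sqrt t)^{q_j}} ,
\end{equation}
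and the symmetric estimate with the roles of $(x,i)$ and $(y,j)$ exchanged.
\end{cor}

For $0\le\alpha\le1$ the two numerators are at most $(x_n/R)^\alpha$ and $(x_n/\sqrt t)^\alpha$. So this gives \cite[Theorem 1.6]{KLLT}, again without the logarithm.

For $t>0$, the \emph{pressure tensor} $g_j$ is determined by $(\pd_t-\Delta_x)G_{ij}+\pd_{x_i}g_j=0$ and $g_j\to0$ as $x_n\to\infty$.

\begin{prop}[Pressure tensor]\label{pressure}
We have
\begin{equation}\label{pressure.est}
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mg_j(x,y,t)|
\lesssim\frac1{t^{m+\frac12}\,R^{\,n-1+l+k}\,(y_n+\sqrt t)^{q+1}} .
\end{equation}
\end{prop}

For $m=0$ the right side is at most $t^{-1/2}R^{1-n-k}y_n^{-l-q-1}$, which is one of the summands in the pressure bound of \cite[Proposition 1.1]{KLLT}. Unlike that bound, \eqref{pressure.est} stays finite as $x_n\to0$ or $y_n\to0$.

\subsection{Key ideas and the structure of the proof}

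Ukai's formula has the form $e^{-t\bA}=Je^{t\Delta_D}J^{-1}$, where $\Delta_D$ is the Dirichlet Laplacian acting on $n-1$ scalar functions. The first point is that $J$ is \emph{unitary} onto the solenoidal fields. Composing with $\bP$ therefore just replaces $J^{-1}$ by the adjoint of $J$, and the kernel of $\bP$ is never needed.

The second point is that \emph{the same} $J$ works in the whole space. So the Oseen tensor can be subtracted at the level of scalar heat kernels. In the normal variables $(a,b)\in\R^2$, the difference of the free and Dirichlet heat kernels is a single Gaussian, evaluated at
\[
\max\{a+b,\ |a-b|\}.
\]
The first entry gives decay in $x_n+y_n$. The second gives integrability in each variable, which produces a factor $|\xi'|$ in the tangential symbol. That factor is what yields the decay $|x'-y'|^{-n}$ in $n-1$ tangential dimensions, the main difficulty in \cite{KLLT}. Each term of our formula obeys \eqref{first.est} by itself.

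Several ingredients are borrowed. The operators $U$ and $V$ of Section \ref{sec.formula} are Ukai's, and Lemma \ref{unitary} should be regarded as a Hilbert space form of the results of \cite{Ukai,MM}. Estimating Stokes kernels through their tangential symbols is familiar from the resolvent problem \cite{DHP,MMP}, and the contour shift in Lemma \ref{contour} is a classical device. Using symmetry and the divergence to gain tangential decay is an idea of \cite{KLLT}. Our contribution is formula \eqref{B.formula} and its direct estimate in Lemma \ref{symbol}.

\medskip

Section \ref{sec.prelim} contains the contour lemma, Section \ref{sec.formula} the formula and Proposition \ref{sym}, and Section \ref{sec.first} the proof of Proposition \ref{first}. Theorem \ref{main} and Corollary \ref{vanish} are deduced in Section \ref{sec.main}. The pressure is treated in Section \ref{sec.pressure}.

\medskip

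\emph{Notation.} The constants in $\lesssim$ depend only on $n$ and the orders of differentiation. The symbol $\pd^l_{x',y'}$ stands for any derivative of order $l$ in $(x',y')$. We write $\ii=\sqrt{-1}$, $u\cdot v=\sum u_pv_p$ (without conjugation), and $\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Fourier transforms are taken with the factor $e^{-\ii x\cdot\xi}$.

\section{Preliminaries and the Oseen tensor}\label{sec.prelim}

\subsection{An integral estimate}

Let $\Lambda=\{\rho\in\CC\setminus\{0\}:|\arg\rho|<\pi/6\}$. In this sector
\begin{equation}\label{sector}
\Re\rho\ge\tfrac12|\rho|,\qquad \Re(\rho^2)\ge\tfrac12|\rho|^2 .
\end{equation}

\begin{lem}\label{contour}
Let $d\ge1$, $\nu\ge0$, $L>0$, and let $Q$ be a polynomial in $d$ variables. If $f$ is holomorphic in $\Lambda$ and $|f(\rho)|\le|\rho|^\nu e^{-L|\rho|}$ there, then
\[
\bigg|\int_{\R^d}e^{\ii z\cdot\xi}\,Q\Big(\frac\xi{|\xi|}\Big)f(|\xi|)\,d\xi\bigg|
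\le\frac{C(d,\nu,Q)}{(|z|+L)^{d+\nu}},\qquad z\in\R^d .
\]
\end{lem}

\begin{proof}
The polynomial will enter only through the maximum of $|Q|$ on the ball of radius $2$ in $\CC^d$. So we may rotate and assume $z=|z|e_1$. For $\xi\ne0$ and $0\le\varepsilon\le\frac12$ put $\zeta=\xi+\ii\varepsilon|\xi|e_1$. Then
\[
\zeta\cdot\zeta=|\xi|^2\big(1-\varepsilon^2+2\ii\varepsilon\,\xi_1/|\xi|\big),
\]
and the last factor has real part in $[\frac34,1]$ and imaginary part in $[-1,1]$. Hence the principal root $\rho=\sqrt{\zeta\cdot\zeta}$ lies in $\Lambda$, and $|\xi|\le|\zeta|\le2|\rho|\le4|\xi|$. The extension $F(\zeta)=e^{\ii|z|\zeta_1}Q(\zeta/\rho)f(\rho)$ of the integrand is thus holomorphic near these points, and
\[
|F(\zeta)|\le C|\xi|^\nu e^{-(\varepsilon|z|+L/2)|\xi|}.
\]
With $\xi_2,\dots,\xi_d$ fixed, Cauchy's theorem moves the path of $\zeta_1$ from $\varepsilon=0$ to $\varepsilon=\frac12$. (If $d=1$, the two half-lines are turned separately, which is allowed as $F$ is bounded near $0$.) On the new path $|d\zeta_1|\le2\,d\xi_1$. So the integral is bounded by $C\int_{\R^d}|\xi|^\nu e^{-(|z|+L)|\xi|/2}\,d\xi=C'(|z|+L)^{-d-\nu}$.
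\end{proof}

\subsection{Oseen tensor}

The Fourier transform of $S_{ij}(\cdot,t)$ in $\R^n$ is $(\delta_{ij}-\xi_i\xi_j/|\xi|^2)e^{-t|\xi|^2}$. In particular $S_{ij}=S_{ji}$ is even in $x$. The transform of $\pd_x^\beta\pd_t^mS_{ij}$ has the form $Q(\xi/|\xi|)\,|\xi|^{|\beta|+2m}e^{-t|\xi|^2}$, and $|e^{-t\rho^2}|\le e^{1/2}e^{-\sqrt t|\rho|}$ in $\Lambda$ by \eqref{sector}. Lemma \ref{contour} with $d=n$ and $L=\sqrt t$ gives the classical bound
\begin{equation}\label{oseen}
|\pd_x^\beta\pd_t^mS_{ij}(x,t)|\lesssim(|x|+\sqrt t)^{-n-|\beta|-2m}.
\end{equation}

\section{A formula for the Green tensor}\label{sec.formula}

Here we express $B_{ij}$ through a scalar Gaussian and deduce its symmetry.

\subsection{Ukai's transformation}

We identify $\CC^{n-1}$ with the \emph{tangential} vectors $\{v\in\CC^n:v_n=0\}$, and write $u'=u-u_ne_n$. For a frequency $\xi=(\xi',\xi_n)$ with $\xi'\neq0$ let
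\[
\rho=|\xi'|,\qquad \om=(\xi'/\rho,\,0),\qquad\theta=\om+\ii e_n .
\]
Let $U$ be the Fourier multiplier on $\R^n$ with symbol $\rho/(\rho+\ii\xi_n)$. After a Fourier transform in $x'$ only, it acts on functions of the normal variable by
\begin{equation}\label{U.def}
U\phi(a)=\rho\int_{-\infty}^ae^{-\rho(a-r)}\phi(r)\,dr .
\end{equation}
For tangential fields $v$ and arbitrary fields $u$ on $\R^n$, define the bounded Fourier multipliers
\[
Jv=v-\theta\,U(\om\cdot v),\qquad Vu=u'+\ii\,\om\,u_n .
\]
The adjoint of $J$ in $L^2(\R^n)$ is $J^*u=u'-\om\,U^*(\bar\theta\cdot u)$. Let $\chi$ denote multiplication by the indicator function of $\R^n_+$, and $\Delta_D$ the Dirichlet Laplacian of $\R^n_+$.

\begin{lem}\label{unitary}
We have $\ e^{t\Delta}\bP_{\R^n}=Je^{t\Delta}J^*\ $ and $\ e^{-t\bA}\bP=Je^{t\Delta_D}\chi J^*$.
\end{lem}

\begin{proof}
The symbol of $J$ fixes the tangential vectors orthogonal to $\om$, and sends $\om$ to
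\[
\om-\frac{\rho\,\theta}{\rho+\ii\xi_n}=\ii\,\frac{\xi_n\om-\rho e_n}{\rho+\ii\xi_n}.
\]
This is a unit vector, orthogonal to those vectors and to $\xi=\rho\om+\xi_ne_n$. So the symbol is an isometry of $\CC^{n-1}$ onto $\xi^\perp$. By Plancherel's theorem, $J$ is unitary from $L^2(\R^n;\CC^{n-1})$ onto $L^2_\sigma(\R^n)$. Hence $JJ^*=\bP_{\R^n}$, and the first identity follows because $J$ commutes with $e^{t\Delta}$.

The inverse of $J$ on $L^2_\sigma(\R^n)$ is $V$, since the symbol of $V$ fixes tangential vectors and annihilates $\theta$. Both $J$ and $V$ preserve the property of vanishing for $x_n<0$: this holds for $U$ by \eqref{U.def}, while $\om$ and $\theta$ act only in $x'$. Therefore $J$ restricts to a unitary map of $L^2(\R^n_+;\CC^{n-1})$ onto $L^2_\sigma(\R^n_+)$, and so $J\chi J^*=\bP$.

Finally, $J$ and $V$ commute with derivatives in $\R^n$. Thus $J$ maps $H^1_0(\R^n_+;\CC^{n-1})$ onto $H^1_0\cap L^2_\sigma(\R^n_+)$, and $\|\nabla Jv\|_{L^2}=\|\nabla v\|_{L^2}$. In other words, it carries the form of $-\Delta_D$ to the form of $\bA$, including their domains. It follows that $e^{-t\bA}J=Je^{t\Delta_D}$ on $L^2(\R^n_+;\CC^{n-1})$. Multiplying on the right by $\chi J^*$ gives the second identity.
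\end{proof}

\subsection{The formula and the symmetry}

For $a,b\in\R$ set
\begin{equation}\label{N.def}
\gamma(a)=(4\pi t)^{-1/2}e^{-t\rho^2-a^2/4t},\qquad N(a,b)=\gamma\big(\max\{a+b,\,|a-b|\}\big).
\end{equation}
The dependence on $\rho$ and $t$ is not displayed; $\gamma$ is the Fourier transform of $\Gamma$ in $x'$. We write $U_a$ and $U_b$ for the operator \eqref{U.def} acting in the first and second variable.

\begin{lem}\label{formula}
For $x,y\in\R^n_+$ and $t>0$,
\begin{equation}\label{B.formula}
\begin{split}
B_{ij}(x,y,t)&=\delta_{ij}(1-\delta_{in})\,\Gamma(x-y^*,t)\\
&\quad+\int_{\R^{n-1}}e^{\ii(x'-y')\cdot\xi'}
\Big[\theta_i\bar\theta_j\,U_aU_bN-\theta_i\om_j\,U_aN-\om_i\bar\theta_j\,U_bN\Big](x_n,y_n)\,\frac{d\xi'}{(2\pi)^{n-1}} .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{unitary}, $B_{ij}$ is the kernel of $JTJ^*$, where $T=e^{t\Delta}-e^{t\Delta_D}\chi$. Take the Fourier transform in $x'$. The kernel of $e^{t\Delta}$ becomes $\gamma(a-b)$. The kernel of $e^{t\Delta_D}\chi$ becomes $\gamma(a-b)-\gamma(a+b)$ if $a,b>0$, and $0$ otherwise. As $a+b>|a-b|$ exactly when $a,b>0$, the kernel of $T$ is $N$. Now
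\begin{equation}\label{expand}
JTJ^*u=Tu'-\theta\,UT(\om\cdot u)-\om\,TU^*(\bar\theta\cdot u)+\theta\,UTU^*(\bar\theta\cdot u),
\end{equation}
and $UT$, $TU^*$, $UTU^*$ have the kernels $U_aN$, $U_bN$, $U_aU_bN$. All four kernels are bounded by $(4\pi t)^{-1/2}e^{-t\rho^2}$, so for $u\in C_c^\infty(\R^n_+)$ we may invert the Fourier transform and use Fubini's theorem. Since $N(x_n,y_n)=\gamma(x_n+y_n)$, the term $Tu'$ gives the first line of \eqref{B.formula}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym}]
Exchange $(x,i)$ with $(y,j)$ in \eqref{B.formula} and substitute $-\xi'$ for $\xi'$. The substitution turns $\om,\theta,\bar\theta$ into $-\om,-\bar\theta,-\theta$. Since $N(a,b)=N(b,a)$, the last two terms in the bracket trade places and everything else is unchanged. This proves the claim for $B_{ij}$. The claim for $G_{ij}$ follows from $S_{ij}(x-y,t)=S_{ji}(y-x,t)$.
\end{proof}

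\section{First estimates of the Green tensor}\label{sec.first}

To apply Lemma \ref{contour} to \eqref{B.formula}, we let $\rho$ range over $\Lambda$ in \eqref{U.def} and \eqref{N.def}.

\subsection{Estimates of the symbols}

\begin{lem}\label{symbol}
Let $M$ be one of $U_aN$, $U_bN$, $U_aU_bN$. Let $a,b>0$ and $L=1+a+b$. Then $\pd_a^k\pd_b^q\pd_t^mM(a,b)$ is holomorphic in $\rho\in\Lambda$, and at $t=1$
\begin{equation}\label{symbol.est}
|\pd_a^k\pd_b^q\pd_t^mM(a,b)|\lesssim\frac{|\rho|\,e^{-L|\rho|/8}}{(1+a)^k(1+b)^q}.
\end{equation}
\end{lem}

\begin{proof}
Put $\la=|\rho|/4$, so that $|e^{-\rho s}|\le e^{-2\la s}$ for $s\ge0$ by \eqref{sector}. The integrals below converge locally uniformly in $\rho\in\Lambda$, which gives the holomorphy. As $U$ does not depend on $t$, time derivatives fall only on $\gamma$. In this proof we therefore write $\gamma,N,M$ for $\pd_t^m\gamma,\pd_t^mN,\pd_t^mM$ at $t=1$.

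Each derivative $\gamma^{(p)}(s)$ is a polynomial in $(\rho,s)$ times $e^{-\rho^2-s^2/4}$. By \eqref{sector} and $\la s\le(|\rho|^2+s^2)/8$, we have $e^{\la s}|e^{-\rho^2-s^2/4}|\le e^{-(|\rho|^2+s^2)/8}$. This Gaussian absorbs the polynomial and a factor $e^{\la+s}$, so
\begin{equation}\label{gauss}
|\gamma^{(p)}(s)|\lesssim e^{-\la(1+s)}\,e^{-s},\qquad s\ge0 .
\end{equation}

\noindent{\bf $\bullet$ The integrals.}
By \eqref{N.def} and \eqref{gauss}, $|N(r,s)|\lesssim e^{-\la(1+r+s)}e^{-|r-s|}$ for all $r,s\in\R$. Hence
\begin{equation}\label{UU}
|U_aU_bN|\lesssim\la^2e^{-\la L}\int_{-\infty}^a e^{-\la(a-r)}\int_{-\infty}^be^{-|r-s|}\,ds\,dr\le2\la\,e^{-\la L}.
\end{equation}
Since $b>0$, we have $N(r,b)=\gamma(|r|+b)$, and thus $|\pd_b^pN(r,b)|\lesssim e^{-\la(1+r+b)}e^{-|r|-b}$ for all $r\in\R$. This and the symmetry of $N$ give
\begin{equation}\label{UD}
|U_a\pd_b^pN|\lesssim\la\,e^{-\la L}e^{-b}\int_{-\infty}^ae^{-|r|}\,dr\le2\la\,e^{-\la L}e^{-b},
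\qquad |\pd_a^pU_bN|\lesssim\la\,e^{-\la L}e^{-a}.
\end{equation}
Finally, $N(a,b)=\gamma(a+b)$ gives
\begin{equation}\label{DD}
|\pd_a^p\pd_b^{p'}N|\lesssim e^{-\la L}e^{-a}e^{-b}.
\end{equation}

\noindent{\bf $\bullet$ Normal derivatives.}
If $\phi$ is bounded and continuous on $\R$ and smooth on $(0,\infty)$, then $(U\phi)'=\rho\phi-\rho U\phi$. By iteration,
\begin{equation}\label{recursion}
(U\phi)^{(k)}=(-\rho)^kU\phi-\sum_{\nu=1}^k(-\rho)^\nu\phi^{(k-\nu)}\qquad\text{on }(0,\infty).
\end{equation}
Apply this to each $U$ occurring in $M$. Then $\pd_a^k\pd_b^qM$ becomes a finite sum of terms $\pm\rho^{\nu+\nu'}XYN$, where
\[
\begin{aligned}
&X=U_a,\ \nu=k,&&\text{or}\qquad X=\pd_a^{k-\nu},\ 0\le\nu\le k;\\
&Y=U_b,\ \nu'=q,&&\text{or}\qquad Y=\pd_b^{q-\nu'},\ 0\le\nu'\le q.
\end{aligned}
\]
Each $XYN$ is estimated by one of \eqref{UU}--\eqref{DD}. Only \eqref{DD} lacks the factor $\la$. But a term with no $U$ left comes from the sum in \eqref{recursion}, so it has $\nu+\nu'\ge1$, and one power of $\rho$ supplies that factor. Since $\la^\nu e^{-a}\le\la^k+e^{-a}$ for $0\le\nu\le k$, and likewise in $b$, we obtain
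\[
|\pd_a^k\pd_b^qM|\lesssim\la\,e^{-\la L}\,(\la^k+e^{-a})(\la^q+e^{-b}).
\]
Because $1+a\le L$,
\begin{equation}\label{absorb}
(1+a)^k(\la^k+e^{-a})\lesssim(\la L)^k+1\lesssim e^{\la L/4},
\end{equation}
and the same holds for $b$ and $q$. This proves \eqref{symbol.est}.
\end{proof}

\subsection{Proof of Proposition \ref{first}}

\begin{proof}
The symbols obey $M(a,b;\rho,t)=t^{-1/2}M(a/\sqrt t,b/\sqrt t;\sqrt t\rho,1)$. Lemma \ref{symbol} therefore justifies differentiation under the integral in \eqref{B.formula} for all $t>0$, and $B_{ij}$ is smooth. Moreover $B_{ij}(x,y,t)=\kappa^nB_{ij}(\kappa x,\kappa y,\kappa^2t)$ for $\kappa>0$. Both sides of \eqref{first.est} then have the same homogeneity, and it suffices to consider $t=1$.

The derivatives of $\Gamma(x-y^*,t)$ at $t=1$ decay faster than any power of $R$, and $R\ge1+x_n+y_n$. So the first term of \eqref{B.formula} satisfies \eqref{first.est}. In the integral, the coefficients are polynomials in $\om$, and a tangential derivative multiplies the integrand by $\pm\ii\rho\,\om_p$ for some $p<n$. The derivative in question is thus a sum of three integrals
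\[
\int_{\R^{n-1}}e^{\ii(x'-y')\cdot\xi'}\,Q(\om)\,\rho^l\,\pd_a^k\pd_b^q\pd_t^mM(x_n,y_n)\,d\xi' .
\]
By Lemma \ref{symbol}, and Lemma \ref{contour} with $d=n-1$ and $\nu=l+1$, each of them is
\[
\lesssim(|x'-y'|+1+x_n+y_n)^{-n-l}\,(1+x_n)^{-k}\,(1+y_n)^{-q}.\qedhere
\]
\end{proof}

\section{The main estimates of the Green tensor}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{main}]
The tensor $B_{ij}$ is the kernel of $JTJ^*$, and every field in the range of $J$ is divergence free. Together with Proposition \ref{sym}, this gives
\[
\pd_{x_n}B_{nj}=-\sum_{p<n}\pd_{x_p}B_{pj},\qquad\pd_{y_n}B_{in}=-\sum_{p<n}\pd_{y_p}B_{ip}.
\]
Use the first identity once if $i=n$ and $k\ge1$, and the second once if $j=n$ and $q\ge1$. The orders $(l,k,q)$ are then replaced by $(l+k-k_i+q-q_j,\,k_i,\,q_j)$. Since Proposition \ref{first} holds for all components,
\begin{equation}\label{B.main}
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mB_{ij}(x,y,t)|
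\lesssim\frac1{t^m\,R^{\,n+l+k-k_i+q-q_j}\,(x_n+\sqrt t)^{k_i}\,(y_n+\sqrt t)^{q_j}} .
\end{equation}
Adding \eqref{oseen} and recalling \eqref{B.def}, we obtain \eqref{main.est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vanish}]
If $x_n\ge R/4$, both numerators in \eqref{vanish.est} are at least $1/4$, and Theorem \ref{main} applies. Let $x_n<R/4$. Every point $z=(x',s)$ with $0\le s\le x_n$ then satisfies
\[
|z-y^*|+\sqrt t\ \ge\ |z-y|+\sqrt t\ \ge\ R-2x_n\ \ge\ R/2 .
\]
By Theorem \ref{main}, $G_{ij}$ is smooth up to the boundary. It vanishes at $x_n=0$ because $e^{-t\bA}\bP$ takes values in $H^1_0$. So it suffices to bound the increments of $DS_{ij}(\cdot-y,t)$ and $DB_{ij}(\cdot,y,t)$ from $(x',0)$ to $x$, where $D=\pd_{x',y'}^l\pd_{y_n}^q\pd_t^m$.

The first increment is $\lesssim x_nR^{-n-l-q-2m-1}$ by \eqref{oseen} and the mean value theorem, and this is at most the first term of \eqref{vanish.est}. The second increment is bounded by the second term. To see this, use the mean value theorem and \eqref{B.main} with $k=1$ if $x_n\le\sqrt t$, and use \eqref{B.main} with $k=0$ at both endpoints otherwise. The symmetric estimate follows from Proposition \ref{sym}.
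\end{proof}

\section{The pressure tensor}\label{sec.pressure}

\begin{proof}[Proof of Proposition \ref{pressure}]
Let $h(a,b)=\gamma(a-b)-\gamma(a+b)$ for $a,b>0$, and $h=0$ otherwise. By Lemma \ref{unitary} and \eqref{expand} with $e^{t\Delta_D}\chi$ in place of $T$, the Fourier transform of $G_{ij}$ in $x'-y'$, at $(x_n,y_n)=(a,b)$, is
\[
\widehat G_{ij}=\delta_{ij}(1-\delta_{in})h-\om_i\bar\theta_jU_bh-\theta_iU_aw_j,
\qquad w_j=\om_jh-\bar\theta_jU_bh .
\]
The operator $\mathcal H=\pd_t-\pd_a^2+\rho^2$ annihilates $h$ and $U_bh$ for $a>0$, and $w_j=0$ for $a\le0$. Differentiating $U_aw_j=\rho\int_0^ae^{-\rho s}w_j(a-s,b)\,ds$, we find
\[
\mathcal H\widehat G_{ij}=\rho\,\theta_i\,e^{-\rho a}\,\pd_aw_j(0+,b).
\]
The gradient $\nabla_x$ multiplies $e^{\ii x'\cdot\xi'-\rho x_n}$ by $\ii\rho\theta$, and $\pd_ah(0+,b)=-2\gamma'(b)$ for $b>0$. Hence $(\pd_t-\Delta_x)G_{ij}+\pd_{x_i}g_j=0$ holds for the function $g_j$ with transform
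\[
\widehat g_j=-2\ii\,e^{-\rho a}\big(\om_j\phi-\bar\theta_jU\phi\big)(b),\qquad\phi=\mathbf 1_{(0,\infty)}\gamma' .
\]

We use the notation of the proof of Lemma \ref{symbol}, so that $\phi$ now stands for $\pd_t^m\phi$ at $t=1$. By \eqref{gauss}, $|\phi^{(p)}(b)|\lesssim e^{-\la(1+b)}e^{-b}$ and $|U\phi(b)|\lesssim\la e^{-\la(1+b)}$. Then \eqref{recursion} and \eqref{absorb} give
\[
|e^{-\rho a}|\big(|\phi^{(q)}(b)|+|(U\phi)^{(q)}(b)|\big)
\lesssim e^{-\la L}(\la^{q+1}+e^{-b})\lesssim\frac{e^{-L|\rho|/8}}{(1+b)^{q+1}} .
\]
Each derivative in $x'$, $y'$ or $x_n$ contributes $\rho$ times a polynomial in $\om$. Lemma \ref{contour} with $d=n-1$ and $\nu=l+k$ yields \eqref{pressure.est} at $t=1$. The scaling $g_j(x,y,t)=\kappa^{n+1}g_j(\kappa x,\kappa y,\kappa^2t)$ extends it to all $t>0$. In particular $g_j\to0$ as $x_n\to\infty$, so $g_j$ is the pressure tensor.
\end{proof}

\begin{thebibliography}{99}
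\addcontentsline{toc}{section}{References}
\small

\bibitem{CPS} M.~Cannone, F.~Planchon and M.~Schonbek, Strong solutions to the incompressible Navier--Stokes equations in the half-space, \emph{Comm. Partial Differential Equations} 25 (2000), 903--924.

\bibitem{CM} F.~Crispo and P.~Maremonti, On the $(x,t)$ asymptotic properties of solutions of the Navier--Stokes equations in the half-space, \emph{J. Math. Sci. (N.Y.)} 136 (2006), 3735--3767.

\bibitem{DG} A.-L.~Dalibard and T.~Gallay, Viscous evolution of a point vortex in a half-plane, arXiv:2603.21796.

\bibitem{DZ} R.~Danchin and P.~Zhang, Inhomogeneous Navier--Stokes equations in the half-space, with only bounded density, arXiv:1304.3235.

\bibitem{DHP} W.~Desch, M.~Hieber and J.~Pr\"uss, $L^p$-theory of the Stokes equation in a half space, \emph{J. Evol. Equ.} 1 (2001), 115--142.

\bibitem{Hir} D.~Hirata, A simple solution formula for the Stokes equations in the half space, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 18 (2023), 225--233.

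\bibitem{KLLT} K.~Kang, B.~Lai, C.-C.~Lai and T.-P.~Tsai, The Green tensor of the nonstationary Stokes system in the half space, \emph{Comm. Math. Phys.} 399 (2023), 1291--1372; arXiv:2011.00134.

\bibitem{KLLT2} K.~Kang, B.~Lai, C.-C.~Lai and T.-P.~Tsai, Applications of the Green tensor estimates of the nonstationary Stokes system in the half space, arXiv:2407.07001.

\bibitem{MM} Y.~Maekawa and H.~Miura, On isomorphism for the space of solenoidal vector fields and its application to the Stokes problem, \emph{Hokkaido University Preprint Series in Mathematics} 1076 (2015).

\bibitem{MMP} Y.~Maekawa, H.~Miura and C.~Prange, Estimates for the Navier--Stokes equations in the half-space for non localized data, arXiv:1711.01651.

\bibitem{Sol1} V.~A.~Solonnikov, Estimates for solutions of the nonstationary Stokes problem in anisotropic Sobolev spaces and estimates for the resolvent of the Stokes operator, \emph{Russian Math. Surveys} 58 (2003), 331--365.

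\bibitem{Sol2} V.~A.~Solonnikov, On nonstationary Stokes problem and Navier--Stokes problem in a half-space with initial data nondecreasing at infinity, \emph{J. Math. Sci. (N.Y.)} 114 (2003), 1726--1740.

\bibitem{Ukai} S.~Ukai, A solution formula for the Stokes equation in $\R^n_+$, \emph{Comm. Pure Appl. Math.} 40 (1987), 611--621.

\end{thebibliography}

\end{document}
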